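# Many Iterated Elimination Algorithms Can Be Truly Subcubic

Claude

*Autonomous unpublished manuscript*

## Abstract

Several classic problems are solved by deleting a redundant item, finding the items that this makes redundant, and repeating. Examples are recognizing cop-win graphs, eliminating dominated strategies in a two-player game, and deciding whether Gaussian elimination can avoid all fill. Fast matrix multiplication speeds up one round of such a process, but there can be linearly many rounds. The best known bounds for these problems have remained cubic, up to logarithmic factors, for decades.

We give deterministic, truly subcubic algorithms for all of them. Cop-win graphs, perfect elimination bipartite graphs and perfect elimination digraphs can be recognized in $O(n^{2.53})$ time. Iterated elimination of dominated strategies in an $n\times n$ game takes $O(n^{2.69})$ time.

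Our starting point is the pivot-based wake-up strategy that Shen, Wan, Gu and Sun used for the parallel longest increasing subsequence problem. Each pair of items waits on one reason why the first is not yet dominated by the second, and is examined only when that reason disappears. We replace their random pivots with a deterministic load-balancing rule. We prove that this rule causes $O(\log^2 n)$ wake-ups per pair on average, even when deletions are chosen adaptively.

## 1 Introduction

An elimination algorithm has two tasks: to decide which items can be deleted now, and to keep this knowledge current as items are deleted. The first task is usually a matrix product, and so takes *truly subcubic* time, meaning $O(n^{3-c})$ for a constant $c>0$. The second is harder, because each deletion may enable only one more.

Consider *cop-win graphs*, on which one cop can catch a robber. They are recognized by repeatedly deleting a vertex $u$ whose closed neighborhood $N[u]$ lies inside that of another vertex $v$ [16, 18]. The pair $(u,v)$ becomes usable only after every vertex of $N[u]\setminus N[v]$ is gone. The dependence graph of this process has $n^2$ pairs as its objects, and it can have $\Theta(n^3)$ edges. The same structure appears in zero-fill Gaussian elimination [11, 19] and in the elimination of dominated strategies [12].

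There are two standard ways to run such a process, and neither is subcubic. Recomputing a matrix product in every round costs up to $n$ products. Keeping a counter for every pair touches every dependence, and gives the $O(n^3)$ bounds of Rose and Tarjan (1978) [19], Goh and Rotem (1982) [10], and Knuth, Papadimitriou and Tsitsiklis (1988) [12].

The closest earlier work is by Spinrad [22], who studied how to speed up elimination schemes. He obtained $O(n^{2.77})$ time for quasi-triangulated graphs, but only $O(n^3/\log n)$ for cop-win graphs and perfect elimination bipartite graphs. To the best of our knowledge, it has remained open whether any of the first four problems in Table 1 has a truly subcubic algorithm.

**Our contributions.** We show that all four do, using one framework. We take from Shen, Wan, Gu and Sun [21] the idea of executing a dependence graph that is too dense to generate. Each object waits on a single unfinished predecessor, its *pivot*. When the pivot finishes, the object *wakes up*, and a data structure either supplies a new pivot or declares the object ready. With random pivots, each object wakes up $O(\log n)$ times with high probability. Waiting on a few chosen predecessors also appears in greedy maximal independent set algorithms [6] and in the watched literals of SAT solvers [15].

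We add two ingredients. First, our predecessor sets have no geometric structure, so we replace the range tree of [21] with a tree of count matrices, updated in batches. A wake-up then costs about $n^{0.53}$ time instead of $n$. Second, we choose a nearly *least loaded* predecessor as the pivot. This needs no randomness and no assumption on the order of deletions.

| Problem | Type | Previous bound | This paper |
|---|---|---|---|
| Cop-win graphs | 1 | $O(n^3/\log n)$ [22] | $O(n^{2.53})$ |
| Iterated dominance in games | 1 | $O(n^3)$ [12] | $O(n^{2.69})$ |
| Perfect elimination digraphs | 2 | $O(nm)$ [19] | $O(n^{2.53})$ |
| Perfect elimination bipartite graphs | 2 | $O(n^3/\log n)$ [22], $O(nm)$ [7] | $O(n^{2.53})$ |
| Quasi-triangulated graphs | 2 | $O(n^{2.77})$ [22] | $O(n^{2.53})$ |
| Cop-win graphs, sparse input | 1 | $O(m^{1.5})$ [13] | $O(m^{1.44})$ |

**Table 1. The problems and their time bounds.** Here $n$ is the number of vertices or strategies, and $m$ is the number of vertices plus edges. In Type 1 problems, one ready pair permits a deletion. In Type 2 problems, a deletion needs many ready pairs.

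In summary, we give:

- A deterministic pivot rule under which $N$ objects, depending on $n$ events, wake up $O((n+N\log N)\log n)$ times in total.
- A truly subcubic algorithm that maintains all dominance relations among $n$ vectors while their coordinates are deleted adaptively.
- The deterministic algorithms in Table 1.

## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$ and assume $n\ge2$. The open, closed and outgoing neighborhoods of a vertex $u$ are $N(u)$, $N[u]$ and $N^+(u)$. A bound containing $\varepsilon$ holds for every constant $\varepsilon>0$.

**Computational Model.** We use the word RAM with $O(\log n)$-bit words. Real input values are only compared. Let $\omega(1,t,1)$ be the exponent of multiplying an $n\times n^t$ matrix by an $n^t\times n$ matrix. Let $\omega=\omega(1,1,1)$, and let $\mu$ satisfy
$$\omega(1,\mu,1)=1+2\mu .$$
Our numerical bounds use $\omega<2.372$ and $\mu<0.528$ [1]. A recent preprint [17] states that $\omega\le 9/4$, which would lower our exponent $2.69$ to $2.63$. We do not depend on it.

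**Dominance Tracking.** The input consists of two $n\times n$ matrices $A$ and $B$, whose columns we call *coordinates*. Coordinate $r$ *blocks* the pair $p=(u,v)$ if $A[u,r]>B[v,r]$. Let $W_p$ be the set of blockers of $p$.

The set $R$ of *live* coordinates starts as $[n]$, and coordinates are deleted one at a time. Each deletion may depend on everything that happened before it. A pair $p$ is *ready* if $W_p\cap R=\emptyset$. The *dominance tracking* problem is to report the pairs that are ready initially and, after each deletion, those that have just become ready. Smaller or rectangular instances can be padded with ignored rows and with coordinates that block nothing.

In the *Boolean case*, $A$ and $B$ have entries in $\{0,1\}$. Their rows then describe sets $X_u,Y_v\subseteq[n]$, and $(u,v)$ is ready exactly when $X_u\cap R\subseteq Y_v$.

**Data Structures.** We state two tools here and prove them in Appendix A. For a list $P$ of coordinates, let $C_P[u,v]$ be the number of entries of $P$ that block $(u,v)$. For an integer $1\le\tau\le n$, let $M(\tau)\ge n^2$ bound the time to compute the matrix $C_P$ when $|P|\le\tau$.

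**Lemma 2.1.** In the Boolean case, we can take $M(\lceil n^\mu\rceil)=O(n^{1+2\mu+\varepsilon})$. In general, we can take $M(\tau)=O(n^{\omega+\varepsilon}+n\tau^2)$.

**Theorem 2.2.** There is a deterministic data structure, the *counting tree*, that maintains an initially empty set $S\subseteq[n]$ under insertions and deletions, with the following costs.

- $\mathrm{Count}(p)$ returns $|W_p\cap S|$ in $O(\tau)$ time.
- If this count is positive, $\mathrm{Find}(p)$ returns an element of $W_p\cap S$ in $O(\tau\log n)$ time.
- Initialization and up to $2n$ updates take $O((n/\tau)M(\tau)\log n)$ time in total.

## 3 Wake-up Algorithms with Balanced Pivots

This section solves dominance tracking. We first present the algorithm, then bound its wake-ups, and finally derive its running time.

The objects are the $N=n^2$ pairs. Each object that is not ready is *attached* to one live blocker, its pivot. Let $Q_r$ be the list of objects attached to $r$, and let $\ell(r)=1+|Q_r|$ be the *load* of $r$. Objects leave $Q_r$ only when $r$ is deleted. Hence **the load of a live coordinate never decreases**.

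Set
$$h=\lceil\log_2(n+1)\rceil,\qquad \eta=\frac1{4h},\qquad t_0=1,\qquad t_{j+1}=\lfloor(1+\eta)t_j\rfloor+1 .$$
A coordinate has *level* $j$ if $t_j\le\ell(r)<t_{j+1}$. Loads are at most $N+1$ and $t_j\ge(1+\eta)^j$, so there are $O(\log^2 n)$ levels. We keep the live coordinates of level $j$ in a counting tree $T_j$.

```
Algorithm 1: Dominance tracking

Initialize:
    insert every coordinate into T_0
    for each pair p:  Attach(p)

Delete(r):
    remove r from R and from its counting tree
    for each p in Q_r:  Attach(p)                // p wakes up

Attach(p):
    j <- the lowest level with T_j.Count(p) > 0
    if there is none:  report p as ready and return
    r <- T_j.Find(p)
    append p to Q_r                              // the load of r grows by 1
    if load(r) = t_{j+1}:  move r from T_j to T_{j+1}
```

The analysis uses only the following property of the pivots. It applies to any $N\ge1$ objects with arbitrary blocker sets $W_p\subseteq[n]$.

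**Definition 3.1.** An attachment of $p$ to $r\in W_p\cap R$ is *balanced* if, just before it, $\ell(r)\le(1+\eta)\ell(r')$ for every $r'\in W_p\cap R$.

All attachments in Algorithm 1 are balanced. The chosen coordinate has load at most $t_{j+1}-1\le(1+\eta)t_j$, and every live blocker of $p$ has load at least $t_j$.

Balanced attachments do not keep all loads small, since many objects may share their only blocker. We will show that deleting a heavily loaded coordinate makes proportionally large progress. To measure progress, give the live coordinates *prices* $y\in[1,N]^R$. Define
$$\pi_p(y)=\min_{r\in W_p\cap R}y_r,$$
with $\pi_p(y)=N$ if $p$ is ready, and let
$$\Phi(R)=\max_{y\in[1,N]^R}\Big(\sum_p\ln\pi_p(y)-\sum_{r\in R}y_r\Big).$$
The maximum exists by compactness. Prices appear only in the analysis.

For the next two lemmas, fix a moment between deletions and a maximizer $y$ for the current set $R$. We say that $p$ is *confined* to $U\subseteq R$ if $p$ is not ready and all of its cheapest live blockers lie in $U$.

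**Lemma 3.2.** For every $U\subseteq R$, at most $\sum_{r\in U}y_r$ objects are confined to $U$.

*Proof.* If some $r\in U$ has $y_r=N$, the claim is immediate. Otherwise, let $a$ be the number of confined objects, and multiply the prices in $U$ by $1+s$. For all sufficiently small $s>0$, the new prices lie in $[1,N]$.

A confined object's live blockers outside $U$ were strictly more expensive than its cheapest ones. So for small $s$, its value $\pi_p$ grows by exactly the factor $1+s$. No other value $\pi_p$ decreases. Since $y$ is a maximizer,
$$a\ln(1+s)-s\sum_{r\in U}y_r\le0 .$$
Divide by $s$ and let $s\to0$. ∎

We next compare the load of each coordinate with its own price. The layering in the proof follows the analysis of greedy load balancing by Azar, Naor and Rom [2]. Combining an expansion argument with ideal fractional loads is in the spirit of Bernstein, Holm and Rotenberg [4].

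**Lemma 3.3.** If all attachments are balanced, then $\ell(r_0)<12h\,y_{r_0}$ for every $r_0\in R$.

*Proof.* Let $L=\ell(r_0)$ and $\delta=\eta L$, and suppose that $L\ge12h\,y_{r_0}$. Then $\delta\ge3y_{r_0}$. Since $y_{r_0}\ge1$, we get $\lfloor\delta\rfloor\ge2y_{r_0}$. For $0\le i\le h$, define
$$L_i=L-2i\delta,\qquad U_i=\{r\in R:\ y_r\le y_{r_0}\text{ and }\ell(r)\ge L_i\}.$$
Note that $r_0\in U_0$.

Fix $i<h$ and $r\in U_i$. The interval $[L_i-\delta,L_i)$ contains at least $\lfloor\delta\rfloor$ integers. Each such integer $k$ satisfies $0<L/2<k<\ell(r)$. So some object $p$ was attached to $r$ when the load of $r$ was $k$, and $p$ is still attached to $r$.

Every currently live blocker of $p$ was also live at that time. The attachment was balanced and loads do not decrease, so each of these blockers now has load at least
$$\frac{k}{1+\eta}\ \ge\ k-\eta k\ \ge\ k-\delta\ \ge\ L_{i+1},$$
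where the second step uses $k\le L$. Moreover, $r$ is a live blocker of $p$, so the cheapest live blockers of $p$ have price at most $y_r\le y_{r_0}$. Thus $p$ is confined to $U_{i+1}$.

Different choices of $(r,k)$ give different objects. Lemma 3.2 therefore yields
$$2y_{r_0}|U_i|\ \le\ \lfloor\delta\rfloor\,|U_i|\ \le\sum_{r\in U_{i+1}}y_r\ \le\ y_{r_0}|U_{i+1}| .$$
Hence $|U_h|\ge2^h>n$, a contradiction. ∎

**Theorem 3.4.** If all attachments are balanced, then every sequence of deletions causes at most $12h(n+N\ln N)$ wake-ups.

*Proof.* Suppose that $r$ is deleted from $R$, and let $y$ be a maximizer for $R$. By Lemma 3.3, this deletion wakes up fewer than $12h\,y_r$ objects.

Restrict $y$ to $R\setminus\{r\}$. This removes the term $-y_r$ from the objective. It decreases no $\pi_p$, because an object that becomes ready receives the largest possible value $N$. So
$$\Phi(R\setminus\{r\})\ge\Phi(R)+y_r .$$
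The number of wake-ups is thus at most $12h$ times the total increase of $\Phi$. Setting all prices to $1$ shows that $\Phi([n])\ge-n$, and $\Phi(R)\le N\ln N$ for every $R$. ∎

Theorem 3.4 plays the role of the random-pivot lemma in [21]. Bhattacharya, Saranurak and Sukprasert [5] solved a related reassignment problem against an adaptive adversary by repeated random resampling. We now obtain the main theorem.

**Theorem 3.5.** Dominance tracking can be solved deterministically in $O(n^{2+\mu+\varepsilon})$ total time in the Boolean case, and in $O(n^{(3+\omega)/2+\varepsilon})$ total time in general.

*Proof.* Algorithm 1 reports a pair only when no counting tree contains a blocker of it, so every reported pair is ready. After initialization and after each deletion, every unreported pair has a live pivot, so it is not ready. This proves correctness.

By Theorem 3.4, there are $O(n^2\log^2 n)$ calls to Attach. Each makes $O(\log^2 n)$ Count queries and at most one Find query, at a cost of $O(\tau\log^2 n)$. Each coordinate enters and leaves each of the $O(\log^2 n)$ trees at most once. By Theorem 2.2, the total time is
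$$O\Big(n^2\tau\log^4n+\frac n\tau\,M(\tau)\log^3n\Big).$$
Now apply Lemma 2.1. In the Boolean case, take $\tau=\lceil n^\mu\rceil$, which makes both terms $O(n^{2+\mu+\varepsilon})$. In general, the bound is $O\big((n^2\tau+n^{1+\omega}/\tau)n^\varepsilon\big)$, and we take $\tau=\lceil n^{(\omega-1)/2}\rceil$. ∎

If the deletion order is known in advance, the Boolean case amounts to finding the maximum witnesses of a Boolean matrix product. Czumaj, Kowaluk and Lingas [8] solved that offline problem with the same exponent $2+\mu$. The exponent $(3+\omega)/2$ is the one Matoušek [14] obtained for finding the dominance relations once, with no deletions. Yuster [24] later improved that static bound slightly.

## 4 Type 1 Algorithms: Deleting a Dominated Item

In Type 1 algorithms, an item can be deleted as soon as one other live item dominates it. We store the reported pairs in a table and count the live dominators of each item. Pairs involving a deleted item stay in Algorithm 1, and we ignore their reports.

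### 4.1 Cop-Win Graphs

A vertex $u$ is a *corner* if $N[u]\subseteq N[v]$ for some $v\ne u$. Nowakowski and Winkler [16] and Quilliot [18] showed that a graph is cop-win exactly when deleting corners can reduce it to one vertex. Such a deletion sequence is a *dismantling order*. Moreover, if $u$ is a corner of $G$, then $G$ is cop-win exactly when $G-u$ is. So corners may be deleted in any order.

We use Boolean tracking with the vertices as coordinates and with $X_u=Y_u=N[u]$. For live $u$ and $v$, the pair $(u,v)$ is ready exactly when $N[u]\subseteq N[v]$ holds in the current graph. Let $d(u)$ be the number of live $v\ne u$ for which $(u,v)$ is ready. A live vertex $u$ is a corner exactly when $d(u)>0$.

Each report changes at most one counter. To delete $v$, we decrement $d(u)$ for every live $u\ne v$ with $(u,v)$ already reported, and then call Delete$(v)$. We find the next corner by scanning the counters. This bookkeeping takes $O(n^2)$ time in total.

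**Theorem 4.1.** In $O(n^{2+\mu+\varepsilon})$ deterministic time, one can decide whether an $n$-vertex graph is cop-win and, if so, find a dismantling order.

### 4.2 Dominated Strategies in Bimatrix Games

Consider a two-player game with at most $n$ pure strategies per player, and let $P$ be the row player's payoff matrix. There are three standard ways in which row $v$ can dominate row $u\ne v$:

- *Strictly*, if $P[u,r]<P[v,r]$ for every live column $r$.
- *Very weakly*, if $P[u,r]\le P[v,r]$ for every live column $r$.
- *Weakly*, if $v$ dominates $u$ very weakly but $u$ does not dominate $v$ very weakly.

Columns are treated symmetrically, using the other player's payoffs. Iterated elimination deletes dominated strategies until none remains. Knuth, Papadimitriou and Tsitsiklis [12] gave an $O(n^3)$ algorithm for this process.

We first replace each entry of $P$ by its rank among the distinct values in its column, in $O(n^2\log n)$ time. We then run two tracking instances, with the columns as coordinates.

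- With $A=B=P$, the pair $(u,v)$ is ready exactly when $v$ dominates $u$ very weakly.
- With $A[u,r]=P[u,r]+1$ and $B=P$, column $r$ blocks $(u,v)$ exactly when $P[u,r]\ge P[v,r]$. So the pair is ready exactly when $v$ dominates $u$ strictly.

Two symmetric instances handle the column player. Deleting a strategy deletes a coordinate in the opponent's instances.

For the chosen notion of dominance, we count the live dominators of each strategy. A report for $(u,v)$ can change only the counters of $u$ and $v$, and a deletion changes at most $n$ counters. So the list of all dominated strategies is available after every deletion, at a total extra cost of $O(n^2)$.

**Theorem 4.2.** Iterated elimination under strict, weak or very weak dominance by pure strategies takes $O(n^{(3+\omega)/2+\varepsilon})$ deterministic time. The strategy to delete may be chosen adaptively from the current list of dominated strategies.

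For strict and weak dominance, we can also delete the whole list before reading it again. This computes, within the same bound, the round in which each strategy disappears under simultaneous elimination.

**Related Reductions.** For $0/1$ payoffs, very weak dominance needs only Boolean tracking. Taking a $0/1$ matrix or its complement as each player's payoffs, we can exhaustively delete rows and columns that are contained in, or contain, another one in $O(n^{2+\mu+\varepsilon})$ time. This covers the two standard domination rules for set cover and hitting set. It also covers strong collapses [3] of a simplicial complex with at most $n$ vertices and $n$ facets.

## 5 Type 2 Algorithms: Elimination without Fill

In Type 2 algorithms, a deletion requires a whole family of pairs to be ready. We must detect this without examining a second layer of $\Theta(n^3)$ dependences.

### 5.1 Perfect Elimination Digraphs

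A vertex $v$ of a loopless digraph is *eliminable* if, for all arcs $x\to v\to z$ with $x\ne z$, the arc $x\to z$ is present. A *perfect elimination order* deletes all vertices, each while it is eliminable. This models Gaussian elimination along the diagonal that creates no new nonzero entry. Rose and Tarjan [19] find such an order in $O(nm)$ time.

An eliminable vertex stays eliminable when other vertices are deleted. Hence a perfect elimination order restricts to one for every induced subgraph, and we may choose vertices greedily.

We use Boolean tracking with $X_v=N^+(v)$ and $Y_x=N^+(x)\cup\{x\}$. A live vertex $v$ is eliminable exactly when $(v,x)$ is ready for every live in-neighbor $x$. For each $v$, we count the live in-neighbors $x$ for which $(v,x)$ is not ready. A report changes at most one counter, and a deletion changes at most $n$.

The same method handles *quasi-triangulated graphs*. These are the graphs that can be emptied by deleting vertices that are simplicial in the current graph or in its complement. A vertex is simplicial exactly when it is eliminable in the corresponding symmetric digraph. We run one instance for the graph and one for its complement, and delete each chosen vertex from both. Greedy choice is valid for the same reason as above.

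**Theorem 5.1.** Perfect elimination digraphs and quasi-triangulated graphs can be recognized, and their elimination orders found, in $O(n^{2+\mu+\varepsilon})$ deterministic time.

### 5.2 Perfect Elimination Bipartite Graphs

Let $G$ be a bipartite graph with sides $V_1$ and $V_2$. An edge $xy$, with $x\in V_1$ and $y\in V_2$, is *bisimplicial* if every vertex of $N(y)$ is adjacent to every vertex of $N(x)$. The graph is *perfect elimination bipartite* if repeatedly deleting both ends of a bisimplicial edge can remove all edges. This models zero-fill Gaussian elimination that may use any nonzero entry at each step.

Golumbic and Goss [11] proved that deleting the ends of any bisimplicial edge of such a graph leaves another such graph. So it suffices to find one bisimplicial edge at each step.

We use Boolean tracking with $V_2$ as the coordinates and with $X_x=Y_x=N(x)$ for $x\in V_1$. Taking neighborhoods in the current graph, this maintains the sets
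$$D(x)=\{x'\in V_1:\ x'\text{ is live and }N(x)\subseteq N(x')\}.$$
Keeping a counter for every edge would again cost $\Theta(n^3)$ time. The next lemma avoids this by turning the test into a set equality.

**Lemma 5.2.** For live $x\in V_1$ and $y\in V_2$, the pair $xy$ is a bisimplicial edge if and only if $D(x)=N(y)$.

*Proof.* Suppose that $xy$ is an edge. Every $x'\in D(x)$ has $y\in N(x)\subseteq N(x')$, so $D(x)\subseteq N(y)$. By definition, the edge is bisimplicial exactly when $N(y)\subseteq D(x)$. Finally, $D(x)=N(y)$ forces $xy$ to be an edge, because $x\in D(x)$. ∎

We test equality by giving sets canonical names, a standard technique (see [23]). Represent each set by a complete binary tree over its characteristic vector, padded to a power of two. Leaves are named by their bits. An internal node gets its name by looking up the triple (height, left name, right name) in one shared balanced search tree. A triple not yet present receives a fresh name. By induction on height, two sets are equal exactly when their roots have the same name. Changing one element takes $O(\log^2n)$ time.

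**Theorem 5.3.** Perfect elimination bipartite graphs can be recognized, and an elimination sequence found, in $O(n^{2+\mu+\varepsilon})$ deterministic time.

*Proof.* Each vertex enters and leaves each set $D(x)$ or $N(y)$ at most once. So maintaining all names takes $O(n^2\log^2n)$ time. At each of the at most $n$ steps, we sort the root names of the live vertices in $O(n\log n)$ time. By Lemma 5.2, this finds a bisimplicial edge if one exists. We accept if no edge remains when the process stops. Theorem 3.5 bounds the rest of the cost. ∎

## 6 Sparse Inputs

In Section 4.1, and for the digraphs of Section 5.1, only pairs joined by an edge matter. For sparse graphs, we can therefore combine Theorem 3.5 with the usual split into high and low degrees.

**Lemma 6.1.** Suppose that a Boolean instance has at most $m$ coordinates, at most $m$ sets, and total set size at most $m$. Then any $m$ specified pairs can be tracked deterministically in $O(m^{(4+2\mu)/(3+\mu)+\varepsilon})$ total time.

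*Proof.* Fix a threshold $\Delta$. Call a set *large* if it initially has more than $\Delta$ elements. Call a coordinate *heavy* if it lies in more than $\Delta$ sets, and *light* otherwise. There are at most $m/\Delta$ large sets and at most $m/\Delta$ heavy coordinates. We keep every $X_u\cap R$ and every $Y_v$ in a search tree, at a total cost of $O(m\log m)$.

First consider a specified pair $(u,v)$ whose sets are not both large. It cannot be ready while $|X_u\cap R|>\Delta$. As soon as $|X_u\cap R|\le\Delta$, we list its at most $\Delta$ live blockers, register the pair with each of them, and count them down. All such pairs cost $O(m\Delta\log m)$ time.

For pairs of large sets, we track heavy and light blockers separately, and report a pair when both kinds are gone. Theorem 3.5 handles the heavy blockers in $O((m/\Delta)^{2+\mu+\varepsilon})$ time.

For the light blockers, let $a_u$ be the number of live light coordinates in $X_u$, and let $c_{uv}$ be the number in $X_u\cap Y_v$. No light blocker remains exactly when $c_{uv}=a_u$. A light coordinate lying in $d\le\Delta$ sets contributes to $O(d^2)$ counters, so there are $O(m\Delta)$ counter changes overall.

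For each $u$, we keep the indices $v$ with $c_{uv}<a_u$ in a max-heap keyed by $c_{uv}$. A new equality can arise only when $a_u$ decreases. After updating the counters for such a deletion, we pop the heap while its maximum equals $a_u$. The light blockers thus cost $O((m\Delta+(m/\Delta)^2)\log m)$ time.

Taking $\Delta=\lceil m^{(1+\mu)/(3+\mu)}\rceil$ gives the bound. ∎

A corner is adjacent to every vertex that dominates it, so for cop-win graphs we specify the ordered pairs of adjacent vertices. For digraphs we specify one pair per arc. A deletion now changes the dominator or in-neighbor counters only at its neighbors and through reports. Keeping the deletable vertices in a doubly linked list makes this bookkeeping linear.

**Theorem 6.2.** For inputs with $m$ vertices and edges in total, cop-win graphs and perfect elimination digraphs can be recognized deterministically in $O(m^{(4+2\mu)/(3+\mu)+\varepsilon})$ time, and hence in $O(m^{1.44})$ time.

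## 7 Conclusion and Future Work

We combined a pivot-based wake-up strategy with batched matrix multiplication to break the cubic bound for several classic elimination problems. The balanced pivot rule works for arbitrary blocker sets, so it may also help to derandomize other wake-up algorithms.

We do not show that our exponents are optimal. One Boolean round takes $O(n^{\omega+\varepsilon})$ time, and it remains open whether the whole process can be that fast. Our counting trees also use more than quadratic space, and reducing this is a second direction.

## A Proofs for the Counting Tools

**Batched Counts.** The general case below uses Matoušek's bucketing argument [14].

*Proof of Lemma 2.1.* In the Boolean case,
$$C_P[u,v]=\sum_{r\in P}A[u,r]\,(1-B[v,r]).$$
This is the product of an $n\times|P|$ matrix and a $|P|\times n$ matrix, so the bound follows from the definition of $\mu$.

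In general, for each entry $r$ of $P$, sort the $2n$ values $A[\cdot,r]$ and $B[\cdot,r]$ in increasing order, placing $A$-values first among ties. Then $r$ blocks $(u,v)$ exactly when $A[u,r]$ comes after $B[v,r]$. Cut the sorted list into at most $\lceil n/\tau\rceil$ consecutive buckets of size at most $2\tau$.

Define two $0/1$ matrices with one column $(r,i)$ for each entry $r$ of $P$ and each bucket $i$. Set $E[u,(r,i)]=1$ if $A[u,r]$ lies in bucket $i$. Set $F[v,(r,i)]=1$ if $B[v,r]$ lies in a bucket before $i$. The product $EF^{\mathsf T}$ counts the blockers whose two values lie in different buckets. Its inner dimension is at most $\tau\lceil n/\tau\rceil\le2n$, so it takes $O(n^{\omega+\varepsilon})$ time.

For each $r$, only $O(n\tau)$ pairs of values share a bucket. We check these directly, in $O(n\tau^2)$ time overall. Sorting takes $O(n\tau\log n)$ time, which is within the bound. ∎

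**Counting Trees.** Each node buffers its updates, applies them in batches, and reads the buffer during a query. This form of lazy updating comes from dynamic algebraic algorithms [9, 20].

*Proof of Theorem 2.2.* Divide $[n]$ into $\lceil n/\tau\rceil$ intervals of size at most $\tau$, and make them the leaves of a balanced binary tree. Let $I_z$ be the union of the intervals below node $z$.

Node $z$ stores an $n\times n$ matrix $K_z$, initially zero, and a buffer, initially empty. Between operations, the buffer holds fewer than $\tau$ entries $(r,\sigma)$ with $\sigma\in\{+1,-1\}$. For every pair $p$, we maintain
$$|W_p\cap S\cap I_z|=K_z[p]+\sum_{\substack{(r,\sigma)\text{ in the buffer of }z\\ r\in W_p}}\sigma .\tag{1}$$

To insert or delete $r$, append $(r,+1)$ or $(r,-1)$, respectively, at each of the $O(\log n)$ nodes with $r\in I_z$. When a buffer reaches $\tau$ entries, let $P^+$ and $P^-$ list its positive and negative entries. Add $C_{P^+}-C_{P^-}$ to $K_z$ and empty the buffer. Both steps preserve (1).

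Initialization takes $O(n^3/\tau)=O((n/\tau)M(\tau))$ time. Over $2n$ updates, buffers are emptied $O((n/\tau)\log n)$ times, each at cost $O(M(\tau))$. This gives the update bound.

Testing whether $r\in W_p$ takes one comparison, so (1) can be evaluated at any node in $O(\tau)$ time. Count evaluates it at the root. Find repeatedly moves to a child with a positive count, and then scans the leaf it reaches, using a bit array for $S$. This takes $O(\tau\log n)$ time. ∎
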